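\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\bff{{\mathbf f}}
\def\ta{\widetilde{\alpha}}
\def\tb{\widetilde{b}}

\begin{document}

\title[Exponentials and minimal exponents]
{Exponentials and minimal exponents for local complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Dirks, Musta\c{t}\u{a}, and Olano
that the minimal exponent of a complete intersection $f_1=\ldots=f_r=0$ equals
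that of the function $g=\sum_if_iy_i$ on the locus $y\neq 0$. The argument
consists in expanding $e^g$ as a power series, which turns the Bernstein-Sato
equation for $g$ into a relation in the graph module of $f_1,\ldots,f_r$. It
needs neither microlocalization nor a $V$-filtration along $g$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a hypersurface in a smooth complex algebraic variety, defined by a
regular function $h$. Its Bernstein-Sato polynomial has the form
$(s+1)\tb_h(s)$, and Saito's \emph{minimal exponent} $\ta(h)$ is the smallest
root of $\tb_h(-s)$, or $\infty$ if there is no root (see \cite{Sai94}). Chen,
Dirks, Musta\c{t}\u{a}, and Olano extended this refinement of the log canonical
threshold to local complete intersections in \cite{CDMO}. Their main theorem
expresses the new invariant as the minimal exponent of a hypersurface, and they
deduce from it how the invariant behaves under restriction and in families. The
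purpose of this note is to prove that theorem directly from the definitions.

We first recall the invariant. Let $X$ be a smooth, irreducible complex variety
and let $f_1,\ldots,f_r\in\cO_X(X)$ generate the ideal of a nonempty closed
subscheme $Z$ of pure codimension $r\geq 1$. The direct image of $\cO_X$ under
the graph embedding of $\bff=(f_1,\ldots,f_r)$ is
$$B_{\bff}=\bigoplus_{\beta\in\Z_{\geq 0}^r}\cO_X\partial_t^{\beta}\delta.$$
We write $F_q\subseteq B_{\bff}$ for the sum of the terms with $|\beta|\leq q$,
and $(V^{\gamma})_{\gamma\in\Q}$ for the Kashiwara-Malgrange filtration of
$B_{\bff}$. The minimal exponent of $Z$ is defined in \cite{CDMO} by
\begin{equation}\label{eq_def}
\ta(Z)=
\begin{cases}
\sup\{\gamma>0\mid \delta\in V^{\gamma}\}, & \text{if }\delta\notin V^r;\\[1mm]
\sup\{r-1+q+\gamma\mid F_q\subseteq V^{r-1+\gamma}\}, & \text{if }\delta\in V^r,
\end{cases}
\end{equation}
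with $q\in\Z_{\geq 0}$ and $\gamma\in\Q\cap(0,1]$ in the second line. For a
local complete intersection, one takes the minimum over an open cover on which
such equations exist. Let $y_1,\ldots,y_r$ be the coordinates on $\A^r$, and put
$$Y=X\times\A^r,\qquad U=X\times\big(\A^r\smallsetminus\{0\}\big),\qquad
g=\sum_{i=1}^rf_iy_i\in\cO_Y(Y).$$

\begin{thm}[{\cite[Theorem~1.1]{CDMO}}]\label{thm_main}
We have $\ta(Z)=\ta(g\vert_U)$.
\end{thm}

The proof in \cite{CDMO} has three ingredients. The first is Saito's microlocal
$V$-filtration along $g$, together with his description of the minimal exponent
in terms of it \cite{Sai94}, \cite{Sai16}. The second is a comparison of this
filtration with the $V$-filtration of $B_{\bff}$ \cite[Theorem~3.3]{CDMO}, each
of the two inclusions being obtained by adapting the proof of uniqueness of
$V$-filtrations. The third is a study of the sections of its graded pieces that
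vanish on $U$. Dirks \cite{Dirks} later explained the role of $g$ by identifying
its vanishing cycles with the Fourier transform of the specialization of
$B_{\bff}$. Recent applications of the theorem, such as \cite{Lee}, quote it
from \cite{CDMO}.

We replace the first two ingredients by an identity of power series. After a
renaming of the operators, $B_{\bff}$ is the $\cD_Y$-module generated by $e^g$.
If $P$ and $Q$ are differential operators of degrees $q-1$ and $q$ in $y$, then
expanding $e^g=\sum_mg^m/m!$ shows that
$$Qe^g=Pe^g\quad\text{if and only if}\quad (s+1)Qg^s=Pg^{s+1}.$$
This describes $\tb_{g\vert_U}(s)$ inside $B_{\bff}$, in terms of $F_q$ for
large $q$. It then follows that both sides in Theorem~\ref{thm_main} are equal
to
$$\lim_{q\to\infty}\big(q+\sup\{\gamma\mid F_q\subseteq V^{\gamma}\}\big).$$
The only results we take from the literature are those needed for the two
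definitions to make sense. The comparison of filtrations in
\cite[Theorem~3.3]{CDMO}, which has its own interest, is neither used nor
reproved.

Several ideas below come from earlier work. Evaluating the functional equation
for $g$ at integers and comparing degrees in $y$ is the method of
Musta\c{t}\u{a} \cite{Mustata}. Our Lemma~\ref{lem_exp} extends his theorem
that $\tb_g(s)$ is the Bernstein-Sato polynomial of $Z$, and it plays the part
that \cite[Proposition~0.3]{Sai94} plays in the microlocal theory. The renaming
of operators is the classical Fourier transform, which also underlies
\cite[Proposition~3.2]{CDMO}. The filtration $G$ used below, and the
consideration of sections supported on $X\times\{0\}$, appear in the study of
$\tb_{g\vert_U}(s)$ in \cite[Section~5]{Dirks}. For $r=1$, a statement close to
Proposition~\ref{prop_b} is proved microlocally in \cite[Proposition~6.12]{MP}.
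Finally, the use of the Euler operator in Lemma~\ref{lem_limit} follows
\cite[Remark~4.6 and Lemma~4.13]{CDMO}.

\medskip

\noindent{\bf Outline of the paper}. Section~\ref{sec_review} contains the
definitions and two standard consequences of them. In Section~\ref{sec_exp} we
describe $\tb_{g\vert_U}(s)$ in terms of $B_{\bff}$. We deduce
Theorem~\ref{thm_main} in Section~\ref{sec_main}.

\section{Review of $V$-filtrations and $b$-functions}\label{sec_review}

We keep the notation of the introduction. The sheaf $B_{\bff}$ is a left module
over
$\cR=\cD_X\langle t_1,\ldots,t_r,\partial_{t_1},\ldots,\partial_{t_r}\rangle$,
generated by $\delta$. Functions on $X$ and the $\partial_{t_i}$ act by
multiplication. For $h\in\cO_X$ and a vector field $\xi$ on $X$, we have
\begin{equation}\label{eq_action}
\begin{aligned}
\xi\cdot h\partial_t^{\beta}\delta&=\xi(h)\partial_t^{\beta}\delta
-\sum_{i=1}^rh\,\xi(f_i)\partial_t^{\beta+e_i}\delta,\\
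t_i\cdot h\partial_t^{\beta}\delta&=f_ih\partial_t^{\beta}\delta
-\beta_ih\partial_t^{\beta-e_i}\delta,
\end{aligned}
\end{equation}
with $e_i\in\Z^r$ the $i$th unit vector. We put
$$V^m\cR=\sum_{|\alpha|-|\beta|\geq m}\cD_Xt^{\alpha}\partial_t^{\beta}
\quad\text{and}\quad
\theta=-\sum_{i=1}^r\partial_{t_i}t_i=-r-\sum_{i=1}^rt_i\partial_{t_i}.$$
The operator $\theta$ is called $s$ in \cite{CDMO}; here $s$ is always an
indeterminate.

The $V$-filtration of Malgrange \cite{Malgrange} and Kashiwara \cite{Kashiwara}
(see also \cite[Section~1]{BMS}) is the decreasing, exhaustive filtration of
$B_{\bff}$ defined by the following conditions:
\begin{enumerate}
\item[(V1)] For some integer $\ell>0$, the sheaf $V^{\gamma}$ depends only on
$\lceil\ell\gamma\rceil$.
\item[(V2)] $V^m\cR\cdot V^{\gamma}\subseteq V^{\gamma+m}$ for all $m\in\Z$ and
$\gamma\in\Q$.
\item[(V3)] Each $V^{\gamma}$ is coherent over $V^0\cR$, and
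$V^1\cR\cdot V^{\gamma}=V^{\gamma+1}$ for $\gamma\gg 0$.
\item[(V4)] $\theta+\gamma$ is nilpotent on
${\rm Gr}_V^{\gamma}=V^{\gamma}/V^{>\gamma}$, where
$V^{>\gamma}=\bigcup_{\eta>\gamma}V^{\eta}$.
\end{enumerate}
By \cite[Theorem~1]{BMS} we have $\delta\in V^{>0}$. This serves only to ensure
that the first set in (\ref{eq_def}) is nonempty.

We also use the increasing, exhaustive filtration of $B_{\bff}$ given by
$$G_q=V^{-q}\cR\cdot\delta\quad\text{for}\quad q\in\Z.$$
The next lemma is part of the usual passage between $V$-filtrations and
$b$-functions.

\begin{lem}\label{lem_G}
The filtration $G$ has the following properties:
\begin{enumerate}
\item[i)] If $q\geq 0$ and $F_q\subseteq V^{\gamma}$, then
$G_q\subseteq V^{\gamma}$.
\item[ii)] For every $q\in\Z$, we have $V^{\mu}\subseteq G_q$ for $\mu\gg 0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $|\beta|\leq|\alpha|+q$, write $\beta=\beta'+\beta''$ with
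$|\beta'|\leq|\alpha|$ and $|\beta''|\leq q$. Then
$t^{\alpha}\partial_t^{\beta}\delta
=t^{\alpha}\partial_t^{\beta'}\cdot\partial_t^{\beta''}\delta$
lies in $V^0\cR\cdot F_q$, which gives i). For ii), fix $\gamma\gg 0$. Since
$V^{\gamma}$ is locally finitely generated over $V^0\cR$, it is contained in
some $G_k$. By (V3), we get
$V^{\gamma+j}=(V^1\cR)^j\cdot V^{\gamma}\subseteq G_{k-j}$ for all $j\geq 0$.
\end{proof}

Suppose next that $h$ is a nonzero regular function on a smooth, irreducible
variety $W$. Then $\cD_W[s]$ acts on $\cO_W[1/h,s]h^s$, with
$\xi h^s=s\,\xi(h)h^{-1}h^s$ for every vector field $\xi$. The \emph{reduced
Bernstein-Sato polynomial} $\tb_h(s)$ is the monic generator of the ideal of
those $b\in\C[s]$ for which, locally on $W$,
\begin{equation}\label{eq_BS}
(s+1)b(s)h^s\in\cD_W[s]h^{s+1}.
\end{equation}
When $h$ is not invertible, this is the Bernstein-Sato polynomial of $h$ divided
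by $s+1$.

\section{The reduced Bernstein-Sato polynomial via exponentials}\label{sec_exp}

Assume for now that $X={\rm Spec}(A)$ is affine. We grade $\cO_Y(Y)=A[y]$ and
$D=\Gamma(Y,\cD_Y)=\bigoplus_{k\in\Z}D_k$ by giving $y_i$ degree $1$,
$\partial_{y_i}$ degree $-1$, and the operators on $X$ degree $0$. The ring $D$
acts on the power series ring $A[[y]]$. The unit $e^g=\sum_{m\geq 0}g^m/m!$ of
this ring satisfies $\xi e^g=\xi(g)e^g$ for every vector field $\xi$ on $Y$.

We identify $\Gamma(X,\cR)$ with $D$ by setting
$$y_i=-\partial_{t_i}\quad\text{and}\quad\partial_{y_i}=t_i.$$
The formulas (\ref{eq_action}) then say that
$h(-\partial_t)^{\beta}\delta\mapsto hy^{\beta}e^g$ is an isomorphism of
$D$-modules $\Gamma(X,B_{\bff})\simeq A[y]e^g$. It takes $\Gamma(X,G_q)$ to
$D_{\leq q}e^g$. Moreover, $\theta$ becomes the Euler operator
$\sum_iy_i\partial_{y_i}$, so that $\theta g^s=sg^s$.

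\begin{lem}\label{lem_exp}
For every $q\in\Z$ and $Q\in D_q$, the following are equivalent:
\begin{enumerate}
\item[a)] $Qe^g\in D_{\leq q-1}e^g$.
\item[b)] $Qe^g\in D_{q-1}e^g$.
\item[c)] $(s+1)Qg^s\in D[s]g^{s+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly b) implies a). Conversely, suppose that
$$Qe^g=(P_k+\ldots+P_{q-1})e^g,\quad\text{with}\quad P_j\in D_j
\quad\text{and}\quad k<q-1.$$
The terms of degree $k$ in this equality of power series give $P_k(1)=0$. Since
$D$ is generated by functions and vector fields, the annihilator of $1$ is the
left ideal generated by the vector fields. Hence $P_k=\sum_jR_j\xi_j$, where the
operators $R_j$ and the vector fields $\xi_j$ are homogeneous, with
$\deg R_j+\deg\xi_j=k$. As $g$ has degree $1$, we obtain
$$P_ke^g=\sum_jR_j\,\xi_j(g)\,e^g\in D_{k+1}e^g.$$
We may thus absorb $P_k$ into $P_{k+1}$, and repeating this gives b).

Next, let $P\in D_{q-1}$ and write $(s+1)Qg^s-Pg^{s+1}=H(s)g^s$, where $H$ is a
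polynomial in $s$ with coefficients in $A[y][1/g]$. For every integer $m$ we
have $H(m)g^m=(m+1)Q(g^m)-P(g^{m+1})$, and therefore
$$(Q-P)e^g=\sum_{m\geq -1}\frac{H(m)g^m}{(m+1)!}.$$
The term indexed by $m$ is a homogeneous element of $A[y]$ of degree $q+m$.
Thus $Qe^g=Pe^g$ if and only if $H(m)=0$ for all $m\geq -1$, that is, if and
only if $H=0$. This shows that b) is equivalent to
\begin{equation}\label{eq_homog}
(s+1)Qg^s\in D_{q-1}g^{s+1}.
\end{equation}

Finally, (\ref{eq_homog}) is equivalent to c). Indeed, we have
$D[s]g^{s+1}=Dg^{s+1}$ because $sg^{s+1}=(\theta-1)g^{s+1}$. If we give $s$ and
$g^s$ degree $0$, then $A[y][1/g,s]g^s$ is a graded $D$-module, the element
$(s+1)Qg^s$ has degree $q$, and the part of degree $q$ of $Dg^{s+1}$ is
$D_{q-1}g^{s+1}$.
\end{proof}

From now on, $X$ need not be affine.

\begin{prop}\label{prop_b}
For every $b\in\C[s]$, the following are equivalent:
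\begin{enumerate}
\item[i)] $\tb_{g\vert_U}$ divides $b$.
\item[ii)] $b(\theta-q)F_q\subseteq G_{q-1}$ for all $q\gg 0$.
\item[iii)] $b(\theta-q)F_q\subseteq G_{q-1}$ for some $q\geq 0$.
\end{enumerate}
\end{prop}

\begin{proof}
The implications i)$\Rightarrow$ii) and iii)$\Rightarrow$i) can be checked on
the members of a finite affine open cover of $X$, so we may take $X$ affine. Let
$u$ be the class of $(s+1)b(s)g^s$ in the $A[y]$-module $D[s]g^s/D[s]g^{s+1}$.
By (\ref{eq_BS}), condition i) says that $u$ vanishes on $U$. Equivalently,
$(y_1,\ldots,y_r)^qu=0$ for some $q\geq 0$, and then also for all larger $q$.

For $|\beta|=q$, we apply Lemma~\ref{lem_exp} to
$Q=y^{\beta}b(\theta)=b(\theta-q)y^{\beta}$. Since $Qg^s=b(s)y^{\beta}g^s$, we
see that
$$y^{\beta}u=0\quad\text{if and only if}\quad
b(\theta-q)y^{\beta}e^g\in D_{\leq q-1}e^g.$$
The condition on the right holds trivially when $|\beta|<q$. Hence
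$(y_1,\ldots,y_r)^qu=0$ if and only if $b(\theta-q)F_q\subseteq G_{q-1}$, and
the proposition follows.
\end{proof}

\begin{rmk}
For $q=0$ and $Q=b(\theta)$, Lemma~\ref{lem_exp} says that
$b(\theta)\delta\in V^1\cR\cdot\delta$ if and only if $\tb_g$ divides $b$. This
is \cite[Theorem~1.1]{Mustata}. Restricting from $Y$ to $U$ thus amounts to
replacing $q=0$ by $q\gg 0$.
\end{rmk}

\section{The minimal exponent as a limit}\label{sec_main}

For $q\geq 0$, let
$$v_q=\sup\{\gamma\in\Q\mid F_q\subseteq V^{\gamma}\}.$$
The set is nonempty because $F_q$ is a coherent $\cO_X$-module. If
$v_q<\infty$, then by (V1) the supremum is attained, and $F_q$ has nonzero image
in ${\rm Gr}_V^{v_q}$. By (V4), the operator $c(\theta)$ is invertible on this
quotient for every $c\in\C[s]$ with $c(-v_q)\neq 0$. Therefore
\begin{equation}\label{eq_root}
v_q<\infty\ \text{ and }\ c(\theta)F_q\subseteq V^{>v_q}
\quad\Longrightarrow\quad c(-v_q)=0.
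\end{equation}

\begin{lem}\label{lem_limit}
The sequence $(q+v_q)_{q\geq 0}$ is nondecreasing, with limit $\ta(Z)$. If
$\ta(Z)<\infty$, then the sequence is eventually constant.
\end{lem}

\begin{proof}
Since $F_{q+1}=F_q+\sum_i\partial_{t_i}F_q$, we have $v_{q+1}\geq v_q-1$ by
(V2), so the sequence is nondecreasing. Moreover,
\begin{equation}\label{eq_drop}
v_{q+1}=v_q-1\quad\text{if}\quad v_q<r.
\end{equation}
Indeed, otherwise $\theta+r=-\sum_it_i\partial_{t_i}$ would map $F_q$ into
$\sum_it_iF_{q+1}\subseteq V^{>v_q}$, and (\ref{eq_root}) would give $v_q=r$.

It remains to compare with (\ref{eq_def}). If $v_q\geq r$ for all $q$, then both
$\ta(Z)$ and the limit are infinite. Otherwise, let $p$ be the first index with
$v_p<r$. By (\ref{eq_drop}), the sequence is constant for $q\geq p$, and we need
to show that $\ta(Z)=p+v_p$. For $p=0$, this is the first line of
(\ref{eq_def}). For $p\geq 1$, every pair $(q,\gamma)$ allowed in the second
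line satisfies
$$r-1+q+\gamma\leq q+v_q\leq p+v_p.$$
Note that $v_p\geq v_{p-1}-1\geq r-1$. The value $p+v_p$ is attained by the pair
$(p,v_p-r+1)$ if $v_p>r-1$, and by the pair $(p-1,1)$ if $v_p=r-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $q\geq 0$ and let $\gamma\leq v_q$ be rational. By Lemma~\ref{lem_G}ii),
there is $\mu>\gamma$ with $V^{\mu}\subseteq G_{q-1}$. By (V1) and (V4), there
is a product $c(s)$ of factors $s+\eta$, with $\eta\geq\gamma$, such that
$c(\theta)V^{\gamma}\subseteq V^{\mu}$. In particular,
$c(\theta)F_q\subseteq G_{q-1}$, so $\tb_{g\vert_U}(s)$ divides $c(s+q)$ by
Proposition~\ref{prop_b}. It follows that $\ta(g\vert_U)\geq q+\gamma$. Letting
$q$ and $\gamma$ vary, we deduce from Lemma~\ref{lem_limit} that
$\ta(g\vert_U)\geq\ta(Z)$.

For the opposite inequality, we may suppose that $\ta(Z)<\infty$. For $q\gg 0$,
Lemma~\ref{lem_limit} gives $q+v_q=\ta(Z)$ and $v_{q-1}=v_q+1$. Hence
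Proposition~\ref{prop_b} and Lemma~\ref{lem_G}i) give
$$\tb_{g\vert_U}(\theta-q)F_q\subseteq G_{q-1}\subseteq V^{v_q+1}.$$
By (\ref{eq_root}), the number $-v_q-q=-\ta(Z)$ is a root of $\tb_{g\vert_U}$.
Thus $\ta(g\vert_U)\leq\ta(Z)$.
\end{proof}

\begin{rmk}
When $r=1$, the function $g\vert_U$ is $f_1$ times a unit, so
$\tb_{g\vert_U}=\tb_{f_1}$. The theorem then says that (\ref{eq_def}) computes
the minimal exponent of a hypersurface. This result of Saito \cite{Sai16}, which
in its microlocal form is an input in \cite{CDMO}, is therefore a special case
of the above proof.
\end{rmk}

\end{document}
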